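# Partial order in a frustrated Potts model: exact sheet entropy and a proof of layering in a weak field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the frustrated 4-state Potts model on the diamond lattice that was proposed for KOs₂O₆. For $J_2\ge 2J_1$ the ground-state energy is exactly $-J_1$ per site. For $J_2>2J_1$, all but an exponentially small fraction of the ground states with half of the spins aligned consist of alternating ordered and disordered hexagonal sheets. Each disordered sheet is equivalent to a proper 3-coloring of the honeycomb lattice. The entropy of these states is therefore exactly half the coloring entropy, about 0.2534 per site, and the earlier estimate 0.294(6) is excluded for them. We also prove that, in an arbitrarily weak field along the stacking axis, the alternation appears spontaneously at positive temperature. The field gives the alternation no energetic advantage, so it is selected by entropy.

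## I. Introduction

A frustrated system often has so many ground states that energy alone does not determine its low-temperature phase. Entropy may then order one part of the system in order to leave another part free. Such partial order is hard to establish, because its domain walls need not cost any energy.

An example arises in the β-pyrochlore oxide KOs₂O₆, whose potassium ions rattle in oversized cages that form a diamond lattice. Kuneš and Pickett [1] reduced this motion to a 4-state Potts model with a bond-dependent repulsion, and left its ground-state degeneracy open. Igarashi and Ogata [2] simulated the model with the Wang–Landau method. They found a first-order transition into a state in which ordered and disordered hexagonal sheets alternate. They measured a ground-state energy of $-J_1$ per site within error, and a residual entropy of 0.294(6), which they attributed to the disordered sheets. Their analytic estimate of this entropy was 0.461. Hattori and Tsunetsugu [3] studied a five-state variant aimed at the experiments. We know of no rigorous study of the four-state model.

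Entropy-driven order has been proved in other systems, such as Potts antiferromagnets in which the two sublattices become inequivalent [4,5]. In the present model the free spins form infinite interacting sheets, for which no exact solution is known. Our argument needs neither a solution nor a mixing property of the sheets.

We determine the ground-state energy (Theorem 1), prove layered order at positive temperature in any weak field (Theorem 2), and count the half-aligned ground states of the zero-field model (Theorem 3). Section V states which of the numerical findings remain unproved.

## II. Model

We label the sites of the diamond lattice by $A_z$ and $B_z$, with $z\in\mathbb Z^3$, and use the same symbols for their spins, which take the values $1,2,3,4$. Each bond has a number $R$. The bond $A_zB_z$ has number 4, and the bond $A_zB_{z+e_a}$ has number $a=1,2,3$.

We call the pair $(A_z,B_z)$ the *cell* $z$. The *ends* of a bond are the cells containing its sites. Distances between cells are taken in the maximum norm, and two cells are *neighbors* if they differ by a unit vector.

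Put $|z|=z_1+z_2+z_3$. The bonds with numbers 1, 2, 3 form honeycomb sheets, and sheet $t$ is
$$\{A_z:|z|=t\}\cup\{B_z:|z|=t+1\}.$$
For periodic systems we take $z\in\mathbb Z_L^3$ with $L$ a multiple of 6, so that there are $N=2L^3$ sites and $L$ sheets.

The Hamiltonian is
$$H=\sum_{\langle ij\rangle}\bigl(-J_1\delta_{\sigma_i\sigma_j}+J_2\,\delta_{\sigma_iR(ij)}\delta_{\sigma_jR(ij)}\bigr)-h\sum_i\delta_{\sigma_i4},\qquad J_1>0. \tag{1}$$
The model of Refs. [1,2] is $h=0$. Its bare couplings give $J_2/J_1=371/162$, and the simulations used $J_2/J_1=10$ and $\infty$. All three values exceed 2.

Every spin equals the number of exactly one of its bonds. Hence
$$\sum_{\langle ij\rangle}\bigl(1-\delta_{\sigma_iR}-\delta_{\sigma_jR}\bigr)=N .$$
This identity was used in Refs. [1,2] to discard a constant term. We instead add $J_1$ times its summand to each bond, and a further $h$ times the summand to each bond of number 4. This gives
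$$H=-(J_1+h/2)N+E, \tag{2}$$
where $E$ is the sum of the following bond energies.

| spins on the bond | $R=1,2,3$ | $R=4$ |
|---|---|---|
| exactly one equals $R$ | $0$ | $0$ |
| equal, and not $R$ | $0$ | $h$ |
| different, and neither is $R$ | $J_1$ | $J_1+h$ |
| both equal $R$ | $J_2-2J_1$ | $J_2-2J_1-h$ |

We call a bond a *defect* unless its state is one of the three entries marked 0. For $0<h<J_2-2J_1$ every defect costs at least
$$\Delta=\min(J_1,\;h,\;J_2-2J_1-h)>0. \tag{3}$$

We allow $J_2=\infty$, in which case $\Delta=\min(J_1,h)$ and $h=\infty$ is allowed as well. On the torus, $J_2=h=\infty$ is the zero-field model with $J_2=\infty$, restricted to configurations in which half of the spins equal 4.

A cell is *intact* if exactly one of its spins is 4, that is, if its internal bond is not a defect. Put $\tau_z=+1$ if $A_z=4$ and $\tau_z=-1$ otherwise. The *phase* of the cell is
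$$\varphi_z=(-1)^{|z|}\tau_z .$$
A configuration is *layered* if it has no defects and $\varphi$ is constant. For $\varphi=+1$, the even sheets are filled with 4 and the odd sheets contain no 4.

An edge of $\mathbb Z^3$ is a *wall edge* if $\varphi$ changes across it, or equivalently if $\tau$ does not. Every unit square contains an even number of wall edges.

## III. Method

The proofs rest on three lemmas. Below, $\alpha$ and $C$ denote positive absolute constants that may change from line to line.

We first describe the disordered sheets. In a layered state of phase $\kappa$, identify each cell with its spin that differs from 4. The disordered sheets then form a graph $\mathcal H_\kappa$ on the cells, in which every cell has one neighbor along each axis. Every second unit cube contains a hexagon of $\mathcal H_\kappa$, and every cell lies on such a hexagon.

**Lemma 1.** *Let $\lambda(z)=z_1+2z_2+3z_3$. To spins with values in $\{1,2,3\}$ assign the colors*
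$$\chi(A_z)=A_z-\lambda(z),\qquad \chi(B_z)=-B_z-\lambda(z)\pmod 3 .$$
*A bond within a sheet that joins two such spins is a defect if and only if their colors agree. Hence layered states of phase $\kappa$ correspond one-to-one to proper 3-colorings of $\mathcal H_\kappa$.*

*Proof.* Let $\{a,b,c\}=\{1,2,3\}$. On a bond of number $a$, the defective pairs are $(a,a)$, $(b,c)$ and $(c,b)$. These are exactly the solutions of $A_z+B_{z+e_a}+a\equiv0 \pmod 3$. The left side equals $\chi(A_z)-\chi(B_{z+e_a})$. The bonds within ordered sheets and those between sheets have zero energy. ∎

Let $P_L$ be the number of proper 3-colorings of the honeycomb torus with $2L^2$ sites, and let
$$s=\lim_{L\to\infty}\frac{\ln P_L}{2L^2}.$$
This is the ground-state entropy of the honeycomb three-state Potts antiferromagnet. Shrock and Tsai [6] proved that
$$\ln(\sqrt{11}/2)\le s\le\ln\sqrt3 , \tag{4}$$
and Salas [7] obtained $s=0.506844(12)$ by simulation.

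The second lemma lets us refill a region whatever surrounds it. It is a counting form of the degree-list coloring argument of Erdős, Rubin and Taylor [8]. The bound for even cycles is also known [9]. We include the proof.

**Lemma 2.** *Let $U$ be a finite set of vertices of $\mathcal H_\kappa$, each having at least two $\mathcal H_\kappa$-neighbors in $U$. Suppose that $U$ contains $k$ hexagons that are pairwise disjoint and nonadjacent. Then, for any colors outside $U$, there are at least $2^k$ colorings of $U$ that are proper on every edge meeting $U$.*

*Proof.* Every component of $U$ contains a cycle. Mark the $k$ hexagons, and mark a shortest cycle in each component that contains none of them. The marked cycles are even, have no chords, and are mutually nonadjacent.

Color the unmarked vertices in order of decreasing distance, within $U$, from the marked ones. Each has an uncolored neighbor when its turn comes, so a color is available. It remains to color each marked cycle in at least two ways.

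Vertex $i$ of such a cycle has one neighbor off the cycle, of color $f_i$. Write its own color as $f_i+\xi_i \pmod 3$, with $\xi_i=\pm1$. If $f_i=f_{i+1}$, the sign must reverse along the edge. If $f_i\ne f_{i+1}$, which we call a *step*, the sign may stay the same, and exactly one of the two reversals is also allowed.

If the number of steps is even, keep the sign at every step. Either initial sign then gives a coloring. If the number of steps is odd, it is at least three. Using the allowed reversal at one step, and keeping the sign at the others, gives a different coloring for each choice of that step. ∎

The third lemma shows that walls can bend only near defects, and that the cells on a wall are frozen.

**Lemma 3.** *Let $Q$ be a box of cells such that no defect has an end within distance 2 of $Q$. Then $\varphi$ depends on at most one coordinate on the cells within distance 1 of $Q$. If $z\in Q$ is an end of a wall edge parallel to $e_a$, then the two spins of $z$ are 4 and $a$. The same statements hold on a whole torus without defects.*

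*Proof.* In the absence of defects, two rules hold within a sheet.

(F1) A spin other than 4 has at most one neighbor equal to 4, because it must equal the number of the bond to that neighbor.

(F2) A path of three bonds with different numbers cannot have 4 at both ends and other values at both inner sites. If the numbers are $a,b,c$ in order, the inner spins would be $a$ and $c$, and the middle bond would be a defect.

Let $z$ be within distance 1 of $Q$. We claim that no two perpendicular wall edges meet at $z$. The inversion $A_y\leftrightarrow B_{-y}$ preserves defects and reverses $\tau$ on intact cells, so we may assume $\tau_z=+1$. With $\{a,b,c\}=\{1,2,3\}$ there are three cases. All cells used below are within distance 1 of $z$.

(i) Suppose $\tau_{z-e_a}=\tau_{z-e_b}=+1$. Then $B_z$ violates (F1).

(ii) Suppose $\tau_{z-e_a}=\tau_{z+e_b}=+1$. Rule (F1) at $B_z$ gives $A_{z-e_c}\neq4$. Rule (F2) on the path $A_{z-e_a},B_z,A_{z-e_c},B_{z+e_b-e_c}$ gives $B_{z+e_b-e_c}\ne4$, so $A_{z+e_b-e_c}=4$. Since also $A_z=4$, the spin $B_{z+e_b}$ violates (F1).

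(iii) Suppose $\tau_{z+e_a}=\tau_{z+e_b}=+1$. Rule (F1) at $B_{z+e_a}$ gives $A_{z+e_a-e_c}\ne4$, so $B_{z+e_a-e_c}=4$. Likewise $B_{z+e_b-e_c}=4$. Then (F1) forces $A_{z-e_c}=4$. The cells $z-e_c$, $z$, $z+e_a$ now form case (ii), which is impossible.

This proves the claim. A unit square has an even number of wall edges, so the side opposite to a wall edge is again a wall edge. Walls therefore fill complete planes. Two nonparallel planes would cross, contradicting the claim. This proves the first assertion.

For the second, let $\{y,y+e_a\}$ be a wall edge. By inversion assume $\tau=+1$ at both ends. Then $A_y=4$ forces $B_{y+e_a}=a$. If $y\in Q$, the parallel edges starting at $y-e_b$ and $y-e_c$ are wall edges with $\tau=-1$. They force $A_{y-e_b}=A_{y-e_c}=a$. Hence $B_y\in\{a,b\}\cap\{a,c\}=\{a\}$. ∎

Walls do occur at zero energy. For instance, take $\tau_z=(-1)^{z_2+z_3}$ with all cells intact and every spin other than 4 equal to 1. This configuration has no defects and no ordered sheet. Neither the couplings nor the field prefer the layered states to it.

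## IV. Results

We begin with the energy.

**Theorem 1.** *Let $h=0$. For $J_2\ge2J_1$ the ground-state energy is $-J_1N$. For $J_2>2J_1$ the ground states are exactly the configurations with every bond in the first two rows of the table. For $J_2<2J_1$ the ground states are the four uniform configurations.*

*Proof.* For $J_2\ge 2J_1$ all bond energies are nonnegative, and layered states have $E=0$. This gives the first two statements.

For $J_2<2J_1$ only the last row is negative. Each site lies on at most one bond of that row, so $E\ge-(2J_1-J_2)N/2$. Equality requires that every site lie on such a bond and that the third row be absent. The first row is then absent too, so all neighboring spins agree. ∎

Next we turn to positive temperature.

**Theorem 2.** *Let $0<h<J_2-2J_1$, or let $J_2=h=\infty$. Put $\varepsilon=Ce^{-\alpha\Delta/T}$, with suitable absolute constants $\alpha$ and $C$. There is a Gibbs state $\mu$ at temperature $T$ such that*
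$$\mu(\sigma_i=4)\ge1-\varepsilon\ \text{ on even sheets},\qquad \mu(\sigma_i=4)\le\varepsilon\ \text{ on odd sheets}.$$
*In particular, for $T$ below an absolute multiple of $\Delta$, the state $\mu$ and its translate by $e_1$ are different Gibbs states.*

For finite couplings the Gibbs state is unique at high temperature [10], so there is a phase transition at some $T>0$.

The proof is a Peierls argument that uses Dobrushin's shift [10] as a one-to-many map, as in Ref. [11]. Here flat portions of a contour are paid for by entropy, and bends are paid for by energy. We may assume that $T/\Delta$ is small, since otherwise $C$ can be chosen to make the bounds trivial.

*Proof.* Fix a box $\Lambda$ and a layered state of phase $+1$. Consider the configurations that agree with this state at distance greater than 2 from $\Lambda$, and whose defects and wall edges have all their ends in $\Lambda$. Let $\mu_\Lambda$ be the measure on them with weights $e^{-E/T}$. The conditions do not restrict changes deep inside $\Lambda$, so every limit point as $\Lambda\uparrow\mathbb Z^3$ is a Gibbs state. It suffices to prove, uniformly in $\Lambda$ and $z$, that
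$$\mu_\Lambda(z\text{ is not intact, or }\varphi_z=-1)\le\varepsilon. \tag{5}$$

*Step 1: contours.* Call defects and wall edges *elements*. The distance between two elements is the least distance between their ends. Two elements are *linked* if

- at least one of them is a defect and their distance is at most 10, or
- they are wall edges of a common unit square.

A *contour* $\gamma$ is a connected component under this relation. Let it have $n$ wall edges and $m$ defects, and let $\Gamma$ be the set of ends of its elements.

A cell is *clear* if no defect has an end within distance 6 of it. By Lemma 3, $\varphi$ depends on at most one coordinate within distance 5 of a clear cell. For cells within distance 1 of $\Gamma$, clearness is determined by $\gamma$ alone, because any defect in question belongs to $\gamma$.

We claim that an element $e'$ within distance 1 of an element $e\in\gamma$ belongs to $\gamma$. This is immediate if either is a defect. Otherwise let $y$ be an end of $e$ within distance 1 of an end of $e'$, and choose an axis perpendicular to both edges. Translate $e$, $e'$ and $y$ along this axis, one step at a time, as long as $y$ is clear. Each step produces wall edges linked to the preceding ones. The process stops because $\Lambda$ is finite, and both edges are then linked to a common defect. This proves the claim. Taking $e'=e$ shows that $m\ge1$.

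*Step 2: the interior.* Every unit square contains an even number of wall edges of $\gamma$. These edges therefore form the edge boundary of a set $V\subset\Lambda$, which is empty if $n=0$. Put $\psi=-1$ on $V$ and $\psi=+1$ elsewhere.

Let $G$ consist of $\Gamma$, the neighbors of $\Gamma$, and all cells within distance 10 of an end of a defect of $\gamma$. This set is connected. By Step 1 and the definition of links, every element with an end in $G$ belongs to $\gamma$. Hence $\varphi\psi$ has a constant value $\kappa$ on $G$, and the cells of $G\setminus\Gamma$ are intact.

We now fix $\gamma$ and $\kappa$, and consider the configurations $\sigma$ in which they occur.

*Step 3: the shift.* Define
$$\pi(z)=\begin{cases}z-e_1,& z\in V,\\ z,& z\notin V,\end{cases}\qquad U_0=\pi^{-1}(\Gamma).$$
An edge leaving $V$ has both ends in $\Gamma$, so its outer end is in $U_0$. It follows that $\pi$ maps the complement of $U_0$ bijectively onto the complement of $\Gamma$. On that complement it preserves $\psi$, and it moves any two neighboring cells by the same vector.

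Through each cell of $U_0$ that is not clear, choose a hexagon of $\mathcal H_\kappa$ by a fixed rule. Let $U$ be the union of $U_0$ and these hexagons. It depends only on $\gamma$ and $\kappa$, and lies within distance 1 of $\Lambda$. Outside $U$ define the configuration
$$\eta_z=\sigma_{\pi(z)} .$$
Let $E(\eta)$ be the energy of the bonds with no end in $U$. These correspond to distinct bonds of $\sigma$ with no end in $\Gamma$. Therefore
$$E(\sigma)\ge E(\eta)+m\Delta. \tag{6}$$

Suppose that $z\notin U$ has a neighbor $u\in U$. We check that $\pi(z)\in G\setminus\Gamma$.

- If $u\in U_0$ and $\psi_u=\psi_z$, then $\pi(z)$ is a neighbor of $\pi(u)\in\Gamma$.
- If $u\in U_0$ and $\psi_u\neq\psi_z$, then $z\in V\cap\Gamma$, and $\pi(z)$ is a neighbor of $z$.
- If $u\notin U_0$, then $\pi(z)$ is within distance 9 of a defect of $\gamma$.

A shift by $e_1$ reverses the phase. Thus every cell bordering $U$ is intact in $\eta$ and has phase $\kappa$.

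We may now fill $U$ with intact cells of phase $\kappa$, using any coloring that is proper on the edges of $\mathcal H_\kappa$ meeting $U$. By Lemma 1, no defect or wall edge then touches $U$. The other elements either stay in place or move within $V$. Each filling therefore gives an admissible configuration of energy $E(\eta)$.

*Step 4: the entropy gained.* Let $u\in U_0$ be clear. Near $u$ the phase depends only on one coordinate $z_a$, and the wall edges of each plane are connected by links. Hence $\psi$, membership in $\Gamma$, and membership in $U_0$ depend only on $z_a$ within distance 3 of $u$. In particular, the two $\mathcal H_\kappa$-neighbors of $u$ along the other axes are in $U_0$. All remaining cells of $U$ lie on added hexagons. So $U$ satisfies the degree condition of Lemma 2.

Call a wall edge of $\gamma$ *favorable* unless it leaves $V$ in the direction $+e_1$. Each line parallel to $e_1$ enters and leaves $V$ equally often, so at least $n/2$ edges are favorable. All but $Cm$ of them have clear ends.

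Take such an edge, with outer end $u$ and inner end $y$. We know that $u\in U_0$. Also $y-e_1\in\Gamma$: it equals $u$ if the edge is parallel to $e_1$, and otherwise it is an end of a translate of the edge. Thus $y\in U_0$. Within distance 3 of $u$, the set $U_0$ therefore contains two adjacent planes, and hence a hexagon of $\mathcal H_\kappa$.

A greedy selection gives at least $\alpha n-Cm$ disjoint, nonadjacent hexagons in $U$. By Lemma 2, every $\eta$ has at least $2^{\alpha n-Cm}$ fillings.

*Step 5: the information lost.* The configuration $\eta$ records all of $\sigma$ except the cells of $\Gamma\cup\pi(U\setminus U_0)$. A clear cell of $\Gamma$ is determined by $\gamma$ and $\kappa$. Indeed, its phase is $\kappa\psi$, and Lemma 3 gives its spins. The other unrecorded cells are within distance 8 of a defect of $\gamma$, so there are at most $Cm$ of them. Each $\eta$ therefore arises from at most $16^{Cm}$ configurations $\sigma$.

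Fillings of different $\eta$ are different configurations. Combining this with Eq. (6) and Step 4, and summing over $\kappa$, we obtain
$$\mu_\Lambda(\gamma\text{ is a contour})\le e^{-\alpha n}\bigl(Ce^{-\Delta/T}\bigr)^m. \tag{7}$$

*Step 6: the sum over contours.* Call an element *regular* if it is a wall edge with no defect within distance 10, and *singular* otherwise. By Lemma 3, a regular element is linked to exactly its four perpendicular unit translates. For a singular element, the list of linked elements has at most $C$ possible values.

Explore a contour from a given element in a fixed order, reading the list of each element in turn. The contour is determined by the steps at which singular elements occur and by their lists. So there are at most $\binom{\ell}{j}C^j$ contours with $\ell=n+m$ elements that contain the given element and have $j$ singular elements.

Since $1\le j\le Cm$, Eq. (7) bounds the total probability of the contours of size $\ell$ through a given element by
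$$e^{-\alpha\ell}\bigl[(1+x)^\ell-1\bigr],\qquad x=Ce^{-\alpha'\Delta/T},$$
with an absolute constant $\alpha'>0$.

If $z$ is not intact, its internal bond belongs to a contour. If $\varphi_z=-1$, then $z\in V$ for some contour, because $\varphi$ is the product of the functions $\psi$ of all contours. That contour contains one of the first $\ell$ edges on the ray from $z$ in direction $e_1$. To see this, note that each cell of $V$ on the ray accounts for a different wall edge parallel to $e_2$.

The left side of Eq. (5) is thus at most
$$\sum_{\ell\ge1}(\ell+1)\,e^{-\alpha\ell}\bigl[(1+x)^\ell-1\bigr]\le Cx$$
for $x\le\alpha/2$. This proves Eq. (5) and the theorem. ∎

Finally we determine the structure and entropy of the partially ordered ground states.

**Theorem 3.** *Let $J_2>2J_1$.*

*(a) At $h=0$, no ground state has more than $N/2$ spins equal to 4. The number of ground states with exactly $N/2$ such spins is*
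$$2P_L^{L/2}\bigl(1+O(e^{-\alpha L^2})\bigr), \tag{8}$$
*and exactly $2P_L^{L/2}$ of them are layered. Their entropy per site is therefore*
$$S=s/2 .$$
*For $0<h<J_2-2J_1$ they are all the ground states.*

*(b) For finite couplings and $0<h<J_2-2J_1$, the thermodynamic entropy per site tends to $s/2$ as $T\to0$. At $h=0$, the entropy per site of the ground states with at least $(1/2-\delta)N$ spins equal to 4 tends to $s/2$ as $\delta\to0$.*

*(c) At $h=0$, an infinite configuration of zero bond energies that agrees with a layered state outside a finite set is itself layered.*

*Proof.* (a) In a zero-field ground state each cell has at most one 4. Half of the spins equal 4 exactly when there are no defects, which is also the ground-state condition for $0<h<J_2-2J_1$. By Lemma 1 there are $P_L^{L/2}$ layered states of each phase.

Any other configuration without defects has $w\ge1$ parallel wall planes, by Lemma 3. There are at most $6\binom Lw$ such patterns $\varphi$. Fix one, and let $U$ be the set of ends of wall edges. The spins on $U$ are determined by $\varphi$.

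The complement of $U$ consists of slabs of constant phase. Translate each slab of phase $-1$ by a unit vector parallel to the walls, so that all slabs have phase $+1$. The set $U$ consists of slabs at least two planes thick. By Lemma 2 it can be refilled in at least $2^{\alpha wL^2}$ ways to give a layered state of phase $+1$.

The original configuration can be recovered from any of these states and $\varphi$. So at most $2^{-\alpha wL^2}P_L^{L/2}$ configurations have the pattern $\varphi$. Summing over patterns gives Eq. (8).

(b) We first count configurations without defects in a cube of $M^3$ cells with free boundaries. Discard a shell of thickness 3 and apply Lemma 3 to the remaining box. The shell and the pattern $\varphi$ have $e^{O(M^2)}$ possible values.

Remove the frozen planes and translate the slabs of phase $-1$ as in (a). Place the resulting boxes in a torus with $M\le L<M+6$. Each cell outside the boxes has at most one neighbor inside them, so Lemma 2 completes the configuration to a layered state. The count is thus at most
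$$e^{O(M^2)}P_L^{L/2}=e^{sM^3+o(M^3)} .$$

Let $p(T)=\lim N^{-1}\ln\sum_\sigma e^{-E/T}$. Part (a) gives $p\ge s/2$. Bond energies are nonnegative, so deleting the bonds between cubes of side $M$ can only increase the sum. Letting $T\to0$ and then $M\to\infty$ gives $p(T)\to s/2$.

The function $p$ is convex and nonincreasing in $1/T$, and has a finite limit. Hence $\langle E\rangle/(NT)\to0$, and the entropy $p+\langle E\rangle/(NT)$ tends to $s/2$.

For the second statement, fix any such $h$, replacing $J_2=\infty$ by a finite value if necessary. The zero-field ground states in question have $E\le h\delta N$ in this field. Their entropy therefore lies between $s/2$ and $p(T)+h\delta/T$. Let $\delta\to0$ and then $T\to0$.

(c) Suppose that an ordered sheet acquires a finite nonempty set $X$ of spins other than 4. Among the hexagons of the sheet that meet $X$, choose one whose center maximizes a generic linear function. Three consecutive adjacent hexagons have larger values, so they miss $X$. Four consecutive sites of the chosen hexagon thus equal 4. Rules (F1) and (F2) force the other two to equal 4, a contradiction.

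All ordered sheets therefore remain ordered. The sheets between them contain no 4, since a bond of number 4 cannot join two spins equal to 4. ∎

## V. Discussion and Conclusions

Theorem 3 and Eq. (4) give the rigorous bounds
$$0.2529<\tfrac14\ln\tfrac{11}{4}\le S\le\tfrac14\ln3<0.2747 .$$
Inserting the simulated value of $s$ from Ref. [7] gives $S=0.253422(6)$. The value 0.294(6) of Ref. [2] thus cannot be the entropy of the disordered sheets. By Theorem 3(b), it also cannot come from states in which nearly half of the spins are aligned.

Lemma 1 also explains why the analytic estimate 0.461 is too high. That estimate removes one of the nine spin pairs on each bond of a disordered sheet. The coupling $J_1$ removes two more, and the same independent-bond approximation then gives $\frac12\ln3+\frac34\ln\frac23\approx0.245$.

The field in Theorem 2 only selects an axis. It does not distinguish even from odd sheets, and it leaves the layered states degenerate in energy with states that have no ordered sheet. The alternation arises because a wall freezes two planes of cells.

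The proof uses only the list of zero-energy bond states, translation invariance, and the gap $\Delta$. It therefore also applies at $h=0$ if $J_1$ is reduced by any $\delta>0$ on the bonds of number 4, as a uniaxial strain might do. In that case one may take $\Delta=\min(\delta,J_1,J_2-2J_1)$. The case $J_2=h=\infty$ gives order below a fixed multiple of $J_1$ in the zero-field model constrained to half alignment.

Some findings of Ref. [2] remain unproved. For the unconstrained model at exactly $h=0$, we have not shown that the half-aligned states dominate all other ground states. For its total residual entropy we have only the lower bound $s/2$, and we do not establish its order at $T>0$. Our constants are also too crude to locate the transition or to show that it is of first order. Finally, we prove that the disordered sheets carry extensive entropy, but the finiteness of their correlation length rests on simulation [7].
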